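\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfone}{\mathbf{1}}
\newcommand{\lc}{\lfloor}
\newcommand{\rc}{\rfloor}
\newcommand{\id}{\mathrm{id}}
\newcommand{\frakB}{\mathfrak{B}}
\newcommand{\frakM}{\mathfrak{M}}
\newcommand{\frakR}{\mathfrak{R}}
\newcommand{\tforall}{\quad\text{for all }}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title[Free Reynolds algebras from a modified derivation]{Free Reynolds algebras by inverting a modified derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang, Gao and Guo answered a question of G.~Birkhoff by constructing the free Reynolds algebra on a set, over a field of characteristic zero, with the Reynolds words as a basis. We give a short, self-contained proof of their theorem. We observe that their recursively defined operator is the inverse of an explicit modified derivation, whose domain is the subalgebra spanned by products of brackets. The Reynolds identity is then the product rule for this modified derivation, and the universal property needs to be checked only on single brackets, where it holds by definition.
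\end{abstract}

\subjclass[2020]{16W99, 16S10, 16W25, 08B20}
\keywords{Reynolds operator, Reynolds algebra, modified derivation, free object, bracketed word}

\maketitle

\tableofcontents

\section{Introduction}
This paper gives a new proof of the main theorem of~\cite{ZGG}, which describes the free Reynolds algebra on a set in terms of bracketed words. The basis, the operator and the hypotheses are those of the original theorem.

\subsection{Background on Reynolds algebras}
A {\bf Reynolds algebra} is an algebra $R$ with a linear operator $P$ subject to the {\bf Reynolds identity}
\begin{equation}
P(u)P(v)=P\big(uP(v)+P(u)v-P(u)P(v)\big) \tforall u,v\in R.
\label{eq:rey}
\end{equation}
Such operators go back to the work of O.~Reynolds on turbulence~\cite{Re}. Their early theory is surveyed by G.~Birkhoff~\cite{Bi} and G.-C.~Rota~\cite{Ro}, and it was Birkhoff who asked for the free objects.

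His question was settled in characteristic zero by T.~Zhang, X.~Gao and L.~Guo~\cite[Theorem~3.9]{ZGG}. Building on their work, Z.~Qi, Y.~Qin, K.~Wang and G.~Zhou~\cite{QQWZ} obtained Gr\"obner-Shirshov bases, involving an infinite family of operator identities, for free Reynolds algebras over algebras. The commutative case was treated by Gr\"obner-Shirshov methods in~\cite{ZGG2}.

\subsection{Motivation of the proof}
In~\cite{ZGG} the multiplication is concatenation, and the difficulty lies in the operator $P$, which is given by a recursion with denominators. The Reynolds identity is verified there by an induction with four cases, resting on a lemma with three cases and a further induction. The universal property takes another induction and an $m$-variable form of Eq.~\eqref{eq:rey}, which is itself proved by induction.

We avoid these computations by working with the inverse of $P$. Although $P$ is not surjective, it is a bijection onto the span of the products of brackets, and its inverse $D$ has a closed formula with integer coefficients. The rule $D(ab)=D(a)b+aD(b)-ab$ can be read off from this formula, and both halves of the theorem follow from it.

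The link between Reynolds operators and derivations is classical. Rota~\cite{Ro} noted that $P^{-1}-\id$ is a derivation when $P$ is an invertible Reynolds operator, and a converse appears in~\cite[Proposition~2.8]{ZGG}. L.~Guo, R.~Gustavson and Y.~Li~\cite{GGL} pair generalized Reynolds operators with associated differential operators, and construct free objects for this richer structure by a completed shuffle product. Closest to our method is the work of K.~Uchino~\cite[Section~3]{Uc}. He views Reynolds operators as twisted Rota-Baxter operators, obtains the latter by inverting Hochschild $1$-cochains, and characterizes them by their graphs being subalgebras. Proposition~\ref{prop:inv} below adapts these last two observations. What we add is that the free Reynolds algebra itself arises by such an inversion (Proposition~\ref{prop:D}), and that this proves its freeness.

\subsection{Outline of the paper}
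In Section~\ref{sec:mod} we show that the inverse of a modified derivation is a Reynolds operator, and give a test for homomorphisms out of the resulting Reynolds algebra. In Section~\ref{sec:free} we recall the Reynolds words and the operator $P$, exhibit the inverse of $P$, and deduce the main result, Theorem~\ref{thm:main}. None of the proofs depends on a cited result.

\smallskip

{\bf Convention.} The base field $\bfk$ has characteristic zero. Algebras are associative and unitary, and algebra homomorphisms preserve the identity. A {\bf nonunitary subalgebra} is any subspace closed under multiplication. A homomorphism of Reynolds algebras is an algebra homomorphism that intertwines the operators. We write $M(Y)$, $S(Y)$ and $\bfk Y$ for the free monoid, the free semigroup and the vector space on a set $Y$. Results in~\cite{ZGG} are numbered as in its arXiv version.

\section{Reynolds operators from modified derivations}
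\label{sec:mod}

This section contains the general part of the argument. It is essential that the map $D$ below be allowed to have a domain smaller than the whole algebra.

\begin{defn}
Let $B$ be a nonunitary subalgebra of an algebra $R$. A linear map $D:B\to R$ is a {\bf modified derivation} if
\begin{equation}
D(ab)=D(a)b+aD(b)-ab \tforall a,b\in B.
\label{eq:mod}
\end{equation}
Equivalently, $b\mapsto D(b)-b$ satisfies the Leibniz rule.
\end{defn}

\begin{exam}
Let $R$ be the algebra of continuous real functions on $[0,\infty)$, and let $B$ consist of the continuously differentiable functions vanishing at $0$. Then $D(g):=g+g'$ is a bijective modified derivation from $B$ to $R$. Its inverse is the classical Reynolds operator $P(f)(x)=e^{-x}\int_0^x e^tf(t)\,dt$; compare~\cite[Example~2.3]{ZGG}.
\end{exam}

\begin{prop}
Let $D:B\to R$ be a bijective modified derivation, and regard $P:=D^{-1}:R\to B\subseteq R$ as an operator on $R$.
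\begin{enumerate}
\item
The pair $(R,P)$ is a Reynolds algebra.
\label{it:rey}
\item
Let $(A,Q)$ be a Reynolds algebra and $\varphi:R\to A$ an algebra homomorphism. Suppose that
\begin{equation}
\varphi(b)=Q\big(\varphi(D(b))\big)
\label{eq:test}
\end{equation}
for all $b$ in a set that generates $B$ as a nonunitary algebra. Then $\varphi P=Q\varphi$.
\label{it:hom}
\end{enumerate}
\label{prop:inv}
\end{prop}

\begin{proof}
(\ref{it:rey}). For $u,v\in R$, Eq.~\eqref{eq:mod} with $a=P(u)$ and $b=P(v)$ reads
$$D\big(P(u)P(v)\big)=uP(v)+P(u)v-P(u)P(v).$$
Applying $P$ gives Eq.~\eqref{eq:rey}.

\smallskip
\noindent
(\ref{it:hom}). The elements of $B$ satisfying Eq.~\eqref{eq:test} form a subspace. Let $a,b$ lie in it and put $u:=\varphi(D(a))$, $v:=\varphi(D(b))$, so that $\varphi(a)=Q(u)$ and $\varphi(b)=Q(v)$. By Eq.~\eqref{eq:mod} and the Reynolds identity for $Q$,
$$Q\big(\varphi(D(ab))\big)=Q\big(uQ(v)+Q(u)v-Q(u)Q(v)\big)=Q(u)Q(v)=\varphi(ab).$$
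So the subspace is closed under multiplication, and hence equals $B$. Taking $b=P(r)$ in Eq.~\eqref{eq:test} gives $\varphi(P(r))=Q(\varphi(r))$ for all $r\in R$.
\end{proof}

\section{The free Reynolds algebra on a set}
\label{sec:free}

We fix a set $X$. Section~\ref{ss:words} recalls the algebra and the operator of~\cite{ZGG}, and Section~\ref{ss:proof} applies Proposition~\ref{prop:inv} to them.

\subsection{Reynolds words and the operator $P$}
\label{ss:words}
The set $\frakM(X)$ of {\bf bracketed words} is the smallest set of strings that contains the empty word $\bfone$ and the letters of $X$, and is closed under concatenation and under $w\mapsto\lc w\rc$. We call a word of the form $\lc w\rc$ a {\bf bracket}. Each bracketed word is uniquely a product of letters and brackets, called its {\bf factors}. Let $|w|$ be the total number of pairs $\lc\ \rc$ in $w$, at all depths.

\begin{defn}[\cite{ZGG}]
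A {\bf Reynolds word} is a bracketed word having no subword $\lc\lc u_1\rc\cdots\lc u_m\rc\rc$ with $m\geq2$ and $u_1,\dots,u_m\in\frakM(X)$. Let $\frakR$ be the set of Reynolds words, let $\frakR''\subseteq\frakR$ consist of those that are products of two or more brackets, and let $\frakR':=\frakR\setminus\frakR''$.
\end{defn}

A forbidden subword is a single bracket, so it lies within one factor. A forbidden subword of $\lc s\rc$ is either the whole word or a subword of $s$. Thus a word is a Reynolds word exactly when all its factors are, and $\lc s\rc$ is a Reynolds word exactly when $s\in\frakR'$. In other words,
\begin{equation}
\frakR=M(X\sqcup\lc\frakR'\rc).
\label{eq:monoid}
\end{equation}
So $\bfk\frakR$ is an algebra under concatenation. The nonempty products of brackets in $\frakR$ form the set
$$\frakB:=S(\lc\frakR'\rc)=\lc\frakR'\rc\sqcup\frakR'',$$
and $\bfk\frakB$ is the nonunitary subalgebra generated by $\lc\frakR'\rc$.

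For $r=\lc s_1\rc\cdots\lc s_m\rc\in\frakB$ and $1\leq i\leq m$, put
$$r_i^*:=\lc s_1\rc\cdots\lc s_{i-1}\rc\,s_i\,\lc s_{i+1}\rc\cdots\lc s_m\rc.$$
Then $r_i^*$ is in $\frakR$ by Eq.~\eqref{eq:monoid}, and $|r_i^*|=|r|-1$. Hence recursion on $|r|$ defines a linear map $P:\bfk\frakR\to\bfk\frakB\subseteq\bfk\frakR$ by
\begin{equation}
P(r):=\begin{cases}
\lc r\rc, & r\in\frakR',\\[4pt]
\displaystyle\frac{1}{m-1}\Big(\sum_{i=1}^mP(r_i^*)-r\Big), & r=\lc s_1\rc\cdots\lc s_m\rc\in\frakR''.
\end{cases}
\label{eq:P}
\end{equation}

\begin{remark}
This is the operator of~\cite[Section~3.2]{ZGG}. There the case in which no $s_i$ is a bracket is stated separately, with $\lc r_i^*\rc$ in place of $P(r_i^*)$. The two expressions coincide unless $s_i=\bfone$ and $m\geq3$. In that event $\lc r_i^*\rc$ is not a Reynolds word and has to be read as $P(r_i^*)$, as in Eq.~\eqref{eq:P}.
\end{remark}

\subsection{The inverse of $P$ and the universal property}
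\label{ss:proof}
Define a linear map $D:\bfk\frakB\to\bfk\frakR$ by
\begin{equation}
D(r):=\sum_{i=1}^m r_i^*-(m-1)r \tforall r=\lc s_1\rc\cdots\lc s_m\rc\in\frakB.
\label{eq:D}
\end{equation}
The case $m=1$ says that $D(\lc s\rc)=s$ for $s\in\frakR'$.

\begin{prop}
The map $D:\bfk\frakB\to\bfk\frakR$ is a bijective modified derivation with inverse $P$.
\label{prop:D}
\end{prop}

\begin{proof}
Let $a,b\in\frakB$ have $m$ and $n$ factors respectively. Since $m+n-1=(m-1)+(n-1)+1$, we have
$$D(ab)=\sum_{i=1}^m a_i^*b+\sum_{j=1}^n ab_j^*-(m+n-1)ab=D(a)b+aD(b)-ab.$$
By bilinearity, $D$ is a modified derivation.

The equation $PD=\id$ restates Eq.~\eqref{eq:P}. Indeed, $P(D(\lc s\rc))=P(s)=\lc s\rc$ for $s\in\frakR'$, while for $r\in\frakR''$ with $m$ factors,
$$P(D(r))=\sum_{i=1}^mP(r_i^*)-(m-1)P(r)=r.$$

Finally, we prove $D(P(r))=r$ for $r\in\frakR$ by induction on $|r|$. If $r\in\frakR'$, which includes the case $|r|=0$, then $D(P(r))=D(\lc r\rc)=r$. If $r\in\frakR''$ has $m$ factors, then Eq.~\eqref{eq:P}, the induction hypothesis for the $r_i^*$, and Eq.~\eqref{eq:D} give
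\[
D(P(r))=\frac{1}{m-1}\Big(\sum_{i=1}^m r_i^*-D(r)\Big)=r.
\qedhere
\]
\end{proof}

We can now prove the theorem of Zhang, Gao and Guo.

\begin{theorem}[{\cite[Proposition~3.7 and Theorem~3.9]{ZGG}}]
For any set $X$ and any field $\bfk$ of characteristic zero, the algebra $\bfk\frakR$ with the operator $P$ of Eq.~\eqref{eq:P} is a Reynolds algebra, and it is free on $X$. That is, every map $f$ from $X$ to a Reynolds algebra $(A,Q)$ extends in exactly one way to a homomorphism of Reynolds algebras $\bar f:(\bfk\frakR,P)\to(A,Q)$.
\label{thm:main}
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:D} and~\ref{prop:inv}(\ref{it:rey}), $(\bfk\frakR,P)$ is a Reynolds algebra.

There is exactly one algebra homomorphism $\bar f:\bfk\frakR\to A$ such that
\begin{equation}
\bar f(x)=f(x)\ \text{ for } x\in X,\qquad \bar f(\lc s\rc)=Q(\bar f(s))\ \text{ for } s\in\frakR'.
\label{eq:f}
\end{equation}
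Indeed, by Eq.~\eqref{eq:monoid} an algebra homomorphism amounts to a free choice of values on $X\sqcup\lc\frakR'\rc$. Eq.~\eqref{eq:f} prescribes these values recursively, since every factor $w$ of $s$ has $|w|<|\lc s\rc|$.

Any homomorphism of Reynolds algebras extending $f$ satisfies Eq.~\eqref{eq:f}, because $\lc s\rc=P(s)$ for $s\in\frakR'$. This proves uniqueness. For existence, note that $s=D(\lc s\rc)$, so Eq.~\eqref{eq:f} says that $\bar f$ satisfies Eq.~\eqref{eq:test} on the generating set $\lc\frakR'\rc$ of $\bfk\frakB$. Therefore $\bar fP=Q\bar f$ by Proposition~\ref{prop:inv}(\ref{it:hom}).
\end{proof}

\begin{remark}
The argument yields three further facts.
\begin{enumerate}
\item
By Proposition~\ref{prop:D}, the operator of the free Reynolds algebra is injective, and its image is the free nonunitary algebra on $\lc\frakR'\rc$.
\item
The hypothesis on $\bfk$ is used only to divide by $m-1$. So Theorem~\ref{thm:main} holds, with the same proof, over every commutative $\mathbb{Q}$-algebra.
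\item
The $m$-variable Reynolds identity of~\cite[Proposition~2.13]{ZGG}, an ingredient of the original proof, is now a consequence. Given $u_1,\dots,u_m$ in a Reynolds algebra $(A,Q)$ with $m\geq 2$, take $X=\{x_1,\dots,x_m\}$ and $f(x_i)=u_i$. Applying $\bar f$ to Eq.~\eqref{eq:P} with $r=\lc x_1\rc\cdots\lc x_m\rc$ gives
$$(m-1)Q\Big(\prod_{i=1}^mQ(u_i)\Big)=\sum_{i=1}^mQ\Big(\prod_{j<i}Q(u_j)\cdot u_i\cdot\prod_{j>i}Q(u_j)\Big)-\prod_{i=1}^mQ(u_i).$$
\end{enumerate}
\end{remark}

\end{document}
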